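# An exact clock for cut elimination in IMELL: a short proof of the polynomial cost model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli proved that the good strategy of his exponential substitution calculus eliminates all cuts from proofs of intuitionistic multiplicative exponential linear logic (IMELL), and that its number of steps is a polynomial time cost model. We give a short, self-contained proof. By recursion on a typed term we define a natural number that every good step decreases by exactly one. This single calculation replaces the appeals to strong normalization and to the diamond property. The argument also recovers the known implementation with linear overhead.

## 1. Known results and what is new

The main theorem of Accattoli [1, §11, "Good polynomial cost model"] is the following.

> If Γ ⊢ t : A, then t reduces to a cut-free term in some number k of good steps. Such a sequence can be implemented on a random access machine (RAM) in time polynomial in k and in the size |t|.

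In [1], termination is deduced from strong normalization. That proof uses bi-orthogonal reducibility candidates for an auxiliary small-step calculus and a preservation theorem that transfers the result to micro steps. Both rest on a bisimulation for cut equivalence and on a family of deformation lemmas. A separate diamond property shows that k does not depend on the choice of redexes.

Accattoli and Sacerdoti Coen [2] build on this theory. They design an abstract machine that follows one good sequence with overhead linear in both k and |t|. This is the best bound I know, and I know of no termination proof for the good strategy other than the one in [1].

We prove the following for the same calculus and the same strategy.

**Theorem.** Let Γ ⊢ t : A and N = |t|. Let k = K(t) be the natural number defined in Section 3.

1. There is no infinite good sequence from t. Every maximal one has exactly k steps and ends in a cut-free term.
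2. Every value copied or erased along a good sequence from t is a subterm of t, up to renaming of variables.
3. Every maximal good sequence from t can be implemented on a RAM in time O((k+1)²N), including the search for redexes. One of them can be implemented in time O((k+1)N).

What is new is the proof and the explicit formula K for the number of steps. Only definitions are taken from [1], and no external normalization theorem is used. The proof needs no substitution lemma, no equivalence on terms, and no analysis of how two steps interact. We do not reprove the other results of [1], such as confluence and strong normalization of unrestricted reduction, because the theorem does not need them.

**Credit.** Proving termination with higher-type functionals is due to Gandy [3], and de Vrijer [4] made such functionals exact for longest β-reductions. Guerrini [5] adapted Gandy's method to linear β-reduction by charging for variable occurrences, and suggested trying it on explicit substitutions. Inspecting a function by applying it to a dummy variable is borrowed from normalization by evaluation [6]. Exact step counts for proof nets were obtained from relational semantics in [7]. The schedule in Section 6, which erases only at the end, is that of [2].

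Our key observation is that the interpretation counts each good position exactly once. So, unlike Gandy's method, ours needs no order and no monotonicity.

## 2. The calculus and the strategy

### Terms

Variables x, y, z are either *multiplicative* (m, n) or *exponential* (e). The syntax is:

- values: v, w ::= x | (s,u) | λx.s | !s
- prefixes: p ::= [v→x] | [m⅋x,y] | [m▷v,x] | [e?x]
- terms: t, s, u, r ::= v | p r

The values e and !s are exponential, and the other values are multiplicative. In p r, the prefix binds x (and y) in the *body* r. The first prefix is a *cut*. The other three are *par*, *subtraction* and *dereliction*. We call them *eliminations*, with *head* m or e. A cut or subtraction *carries* the value v.

We view terms as trees, and |t| is the number of nodes. The children of a node p r are its body and its carried value, if any. A *position* is a node. We write t = C⟨o⟩ when o is the subterm at that node and C is the surrounding context. An *occurrence* of x is a node that is either the variable x or an elimination with head x. Bound names are kept distinct from each other and from free names, and copies receive fresh bound names.

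Every term s is uniquely of the form L v, with L a list of prefixes. We extend the cut notation to arbitrary terms by

  [s→x] r := L [v→x] r.

### Types

Formulas are A, B ::= X | A⊗B | A⊸B | !A. The judgement Γ ⊢ t : A says that t decorates an IMELL sequent derivation [1, §6]. We use only the following two consequences.

**(T)** Each variable has a type, which has the form !A exactly when the variable is exponential. If s : A and u : B, then (s,u) : A⊗B and !s : !A. If x : A and s : B, then λx.s : A⊸B. The term p r has the type of r, and prefixes are typed as follows:

- in [v→x], v and x have the same type;
- in [m⅋x,y], m : A⊗B, x : A and y : B;
- in [m▷v,x], m : A⊸B, v : A and x : B;
- in [e?x], e : !A and x : A.

**(L)** Every bound multiplicative variable has exactly one occurrence, and no subterm !s has a free multiplicative variable.

Both follow directly by induction on the derivation: weakening and contraction affect only exponential variables, and promotion requires an exponential context. From now on, *typed* means satisfying (T) and (L).

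### Steps

The rules of [1] are built from two operations.

A *deletion* replaces a subterm [v→x] r by r, provided that x does not occur in r.

A *replacement* acts on an occurrence o of a variable x bound by a cut [v→x]. It leaves the cut in place and replaces o by o′ as follows.

| | o | v | o′ |
|---|---|---|---|
| R1 | x | any | v |
| R2 | an elimination with head x | a variable x′ | o with its head changed to x′ |
| R3 | [x⅋y,z] r | (s,u) | [s→y] [u→z] r |
| R4 | [x▷w,z] r | λy.s | [w→y] [s→z] r |
| R5 | [x?z] r | !s | [s→z] r |

In both operations, v and x must be of the same kind, multiplicative or exponential. This is automatic under (T). A *step* is one of:

- a replacement of an exponential variable;
- a replacement of a multiplicative variable, followed by the deletion of its cut;
- a deletion of an exponential cut.

The *position of the step* is o in the first two cases and the cut in the third.

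These are the micro steps of [1], with the same positions. R1 and R2 give the four axiom rules, R3–R5 give the rules ⊗, ⊸ and !, and the third kind of step is weakening. In [1], no ! may lie between a multiplicative cut and its occurrence. This is automatic under (L).

**Lemma 1.** Replacements and deletions preserve (T), and steps preserve (L).

*Proof.* In each row, o′ has the type of o and is a value if o is. A deletion also preserves the type. This gives (T).

A multiplicative step removes the binder and the only occurrence of x. It moves the pieces of v to that occurrence without crossing a !. Every other bound variable keeps its occurrences, which remain in its scope. An exponential step copies or erases only material from an exponential value, and such a value has no free multiplicative variable. This gives (L). ∎

### Good steps

A variable is *live* if it is bound by a cut, or by an elimination whose head is live. A value is *locked* if it is carried by a cut, or by a subtraction whose head is live. A position is *good* if it is not a node of a locked value. A step is *good* if its position is.

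This is the definition of [1, §11], read from the root downwards. There, a context is good if its hole is in no cut value and x ∉ dv(C′) for each subcontext [v→x]C′. The set dv of "dominating variables" is computed from the hole upwards, starting from ∅:

- leaving the value of a subtraction adds its head;
- leaving the body of an elimination replaces any members that it binds by its head;
- leaving the body of a λ or a cut removes the bound variable.

Thus x ∈ dv(C′) says that the hole is in the value of a subtraction whose head is linked to x by a possibly empty chain of eliminations. This holds for some cut-bound x exactly when that head is live.

Whether a position C⟨o⟩ is good depends only on C. Ancestors of good positions are good.

## 3. The clock

### Definition

Define sets by recursion on formulas:

  D_A = ℕ × ℕ × ({•} ⊔ S_A),  V_A = {(c,d,h) ∈ D_A : c = 0},

  S_X = ∅,  S_{A⊗B} = D_A × D_B,  S_{A⊸B} = {all functions V_A → D_B},  S_{!A} = D_A.

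Informally, in a triple (c,d,h):

- c is a cost paid once;
- d is a cost paid at each use, namely the number of cuts to cross in order to reach the value;
- h is the shape of the value, with • meaning "unknown".

Put ν = (0,0,•) and n + (c,d,h) = (n+c,d,h). Let ε_A be 1 if A has the form !B, and 0 otherwise. For (c,d,h) ∈ D_A and F : V_A → D_B, put

  cut((c,d,h), F) = (c + ε_A) + F(0, d+1, h).

The d+1 pays for one replacement at each use, and ε_A pays for the deletion of an exponential cut.

The *total* ‖·‖ : D_A → ℕ is defined by recursion on A:

| Case | ‖(c,d,h)‖ |
|---|---|
| h = • | c + d |
| h = (h₁,h₂) ∈ S_{A⊗B} | c + d + ‖h₁‖ + ‖h₂‖ |
| h ∈ S_{A⊸B} | c + d + ‖h(ν)‖ |
| h ∈ S_{!A} | c + d + ‖h‖ |

An *environment* ρ maps each variable of type A to an element of V_A. For t : A satisfying (T), we define ⟦t⟧ρ ∈ D_A by recursion on t. Values denote elements of V_A:

  ⟦x⟧ρ = ρ(x),

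  ⟦(s,u)⟧ρ = (0, 0, (⟦s⟧ρ, ⟦u⟧ρ)),

  ⟦λx.s⟧ρ = (0, 0, a ↦ ⟦s⟧ρ[x↦a]),

  ⟦!s⟧ρ = (0, 0, ⟦s⟧ρ).

For a term p r, write F(a) = ⟦r⟧ρ[x↦a], or F(a,b) = ⟦r⟧ρ[x↦a, y↦b] if p is a par. For a cut, put

  ⟦[v→x] r⟧ρ = cut(⟦v⟧ρ, F).

For an elimination whose head is mapped by ρ to (0,d,h), the denotation is given by this table.

| Term | If h = • | If h ≠ • |
|---|---|---|
| [m⅋x,y] r | d + F(ν,ν) | d + cut(h₁, a ↦ cut(h₂, b ↦ F(a,b))) |
| [m▷v,x] r | d + ‖⟦v⟧ρ‖ + F(ν) | d + cut(cut(⟦v⟧ρ, h), F) |
| [e?x] r | d + F(ν) | d + cut(h, F) |

Finally, let ρ₀ map every variable to ν, and put

  **K_ρ(t) = ‖⟦t⟧ρ‖ and K(t) = K_{ρ₀}(t).**

All these recursions are structural, so K(t) is a well-defined natural number.

### Elementary properties

Clearly ⟦t⟧ρ depends only on the values of ρ on the free variables of t. By inspection of the clauses, for every prefix p and environment ρ there are n ∈ ℕ and an environment ρ′ such that

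  ⟦p r⟧ρ = n + ⟦r⟧ρ′ for all r.  (1)

Here ρ′ differs from ρ only on the variables bound by p. By iteration, (1) also holds for lists of prefixes.

It follows that the clause for cuts holds for the extended notation:

  ⟦[s→x] r⟧ρ = cut(⟦s⟧ρ, F).  (2)

Indeed, write s = L v and take n and ρ′ from (1) for L. The variables bound by L do not occur in r, so the left side is n + cut(⟦v⟧ρ′, F). The right side is cut(n + ⟦v⟧ρ′, F), which is the same.

Taking totals in the defining clauses gives

  K_ρ((s,u)) = K_ρ(s) + K_ρ(u),  K_ρ(λx.s) = K_{ρ[x↦ν]}(s),  K_ρ(!s) = K_ρ(s),  (3)

  K_ρ([m▷v,x] r) = K_ρ(v) + K_{ρ[x↦ν]}(r) if ρ(m) = ν.  (4)

### Each good step is one tick

**Lemma 2 (a good position is counted once).** Let C⟨o⟩ satisfy (T), with the position of o good. There are n ∈ ℕ and an environment ρ such that:

- (a) K(C⟨u⟩) = n + K_ρ(u) for every u that has the type of o and is a value if o is;
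- (b) if the hole is in the body of a cut [v→x] and ⟦v⟧ρ = (0,d,h), then ρ(x) = (0,d+1,h).

*Proof.* Walk from the root to the hole, starting with n = 0 and ρ = ρ₀. Maintain (a) and (b) for the part of C traversed, together with the invariant that *every variable in scope that is not live is mapped to ν*. There are three kinds of move.

*Into a pair, an abstraction or a promotion.* Use (3). For a pair, add the contribution of the other component to n. A λ-bound variable receives ν.

*Into the body of a prefix.* Use (1). If the prefix binds variables that are not live, it is an elimination whose head is not live. That head is mapped to ν, so the bound variables receive ν. If the prefix is a cut [v→x], its clause establishes (b). Later moves rebind neither x nor the free variables of v, so (b) persists.

*Into a carried value.* Since the position is good, the prefix is a subtraction whose head is not live. That head is mapped to ν, so (4) applies. Add the contribution of the body to n. ∎

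**Proposition 3.** If t is typed and t → t′ is a good step, then K(t) = K(t′) + 1. If t is typed and cut-free, then K(t) = 0.

*Proof.* Suppose x : A does not occur in r. The clause for cuts gives K_ρ([v→x] r) = ε_A + K_ρ(r). By Lemma 2(a), a deletion at a good position therefore lowers K by 1 if the cut is exponential, and by 0 if it is multiplicative. The cut deleted in a good multiplicative step is an ancestor of a good position, so its own position is good.

It remains to show that a replacement at a good position lowers K by 1. Take ρ from Lemma 2, so that

  ⟦v⟧ρ = (0,d,h) and ρ(x) = (0,d+1,h).

We must show that K_ρ(o) = 1 + K_ρ(o′).

For R1, this says ‖(0,d+1,h)‖ = 1 + ‖(0,d,h)‖.

For R2, the same entry of the table computes ⟦o⟧ρ and ⟦o′⟧ρ, with leading summand d+1 and d respectively.

For R3–R5, v is not a variable, so d = 0 and h ≠ •. The last column of the table gives ⟦o⟧ρ = 1 + α, where α is

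- R3: cut(⟦s⟧ρ, a ↦ cut(⟦u⟧ρ, b ↦ ⟦r⟧ρ[y↦a, z↦b]));
- R4: cut(cut(⟦w⟧ρ, a ↦ ⟦s⟧ρ[y↦a]), b ↦ ⟦r⟧ρ[z↦b]);
- R5: cut(⟦s⟧ρ, b ↦ ⟦r⟧ρ[z↦b]).

In each case α = ⟦o′⟧ρ by (2). For R3, use that y does not occur in u. For R4, use that o′ is literally the term [s′→z] r with s′ = [w→y] s.

The last claim follows by induction on a cut-free t. Under ρ₀, every variable has total 0, every head has d = 0 and h = •, and binding a variable to ν leaves ρ₀ unchanged. ∎

**Example.** Let I = λz.z with z : X. The following sequence is good:

  t = [λe.[e?m]m → n] [n▷!I, m′] m′
  → [!I→e] [e?m] [m→m′] m′
  → [!I→e] [I→m] [m→m′] m′
  → [!I→e] [I→m] m
  → [!I→e] I
  → I.

The definition gives ⟦t⟧ρ₀ = (3, 2, a ↦ a), so K(t) = 5.

## 4. Progress

Call a node *exposed* if it is not a node of a cut value. Call it *ready* if it is an occurrence of a cut-bound variable.

**Lemma 4.** Let t be typed.

- (a) An exposed ready node with no ready proper ancestor is the position of a good step.
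- (b) If no exposed node is ready, then any exposed cut with no exposed cut below it can be deleted by a good step.

Consequently, if t contains a cut, then it has a good step.

*Proof.* First, an exposed node with no ready proper ancestor is good. Otherwise some elimination above it has a live head. The topmost such elimination has a cut-bound head, so it is ready, a contradiction.

(a) The node is good by this observation. It is an occurrence of some x bound by a cut [v→x]. Since v has the type of x, one of R1–R5 applies.

(b) The cut [v→x] r is at a good position by the same observation. Its body r contains no cut, since an outermost one would be exposed. So every node of r is exposed, and hence x does not occur in r. By (L), x is exponential, and the deletion is a step.

Finally, if some exposed node is ready, apply (a) to a topmost one. If none is and t contains a cut, then an outermost cut is exposed. Apply (b) to a deepest exposed cut. ∎

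**Proof of part 1 of the Theorem.** By Lemma 1 and Proposition 3, the term reached after i good steps is typed and has clock K(t) − i. Hence i ≤ K(t). By Lemma 4, a maximal good sequence ends in a cut-free term. That term has clock 0, so the sequence has length K(t). ∎

## 5. The sub-term property

This section does not use (T). Like its counterpart in [1], it applies to untyped terms as well.

**Lemma 5.** If t → t′ is a good step, then every locked value of t′ is, up to renaming, a subterm of a locked value of t.

*Proof.* It suffices to treat a deletion and a replacement, each at a good position. A deletion changes neither the liveness of a surviving variable nor the content of a surviving locked value.

Consider a replacement of C⟨o⟩ by C⟨o′⟩, using the cut [v→x]. In R1, o′ is a copy of v. In R2–R5, we have o = p r and o′ = L r for some list of prefixes L. Each value carried by a prefix of L is either a copy of a subterm of v or the value w carried by p. Both v and w were locked: v is a cut value, and p has the live head x. This proves the claim for the locked values within L, and for those within o′ in case R1.

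Any other locked value is carried by a prefix of C or of r. Free variables and variables bound in C keep their liveness, and the variables bound by p were already live. By induction down r, every head in C or r that is live after the replacement was therefore live before it. So the value carried by this prefix was already locked. It does not contain the hole, because the position is good, and so it is unchanged. ∎

**Proof of part 2 of the Theorem.** Let t = t₀ → t₁ → ⋯ be a good sequence. By Lemma 5 and induction, every locked value of tᵢ is a subterm of t up to renaming. Steps copy or erase only cut values, and these are locked. ∎

In particular, every cut value has size at most N. Each row R1–R5 satisfies |o′| ≤ |o| + |v|, so

  |tᵢ| ≤ (i+1)N.  (5)

## 6. Implementation

We now prove part 3. We use the usual unit-cost RAM with words of logarithmic length. Charging per bit adds a logarithmic factor.

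Store the term as a tree with parent and child pointers. Each variable has one record, which points to its binder if it has one, and occurrences point to that record. We assume the input has this form. Conversion from textual syntax takes time polynomial in N.

**One step costs O(N), given its position.** A deletion unlinks one node. A replacement copies v, making fresh records for its bound variables and sharing those of its free variables. It then splits at most two terms inside the copy into prefixes and a value, and changes a constant number of nodes and pointers. The subterms r and w of the rules are not traversed. Since |v| ≤ N, the cost is O(N).

**An arbitrary good sequence.** One traversal of tᵢ from the root determines the live variables, the good positions and the number of occurrences of each variable. So all available good steps can be listed in time O(|tᵢ|). By (5), any good sequence of k steps costs O((k+1)²N), whichever steps are chosen. This argument does not use (T).

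Together with part 1, this completes the proof of the main theorem of [1].

**A sequence with linear overhead.** Keep a stack of nodes, initially containing the root. While the stack is not empty, pop a node and do the following.

- If the node is ready, perform its step and push the root of o′.
- Otherwise, *retire* the node and push its children, except a cut value.

The invariant is that the stacked nodes are exposed roots of disjoint subtrees, the retired nodes of the current term are exactly the exposed nodes outside those subtrees, and no retired node is ready.

Retiring a node clearly preserves the invariant. A step changes only the popped subtree, apart from possibly deleting a retired cut whose variable no longer occurs. The binders that it changes within the subtree have all their occurrences there. So steps also preserve the invariant. By Lemma 4(a), every step the loop attempts exists and is good.

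By part 1, the loop performs at most k steps. It therefore handles O((k+1)N) nodes in total, and each is retired at most once. Testing whether a node is ready takes constant time. Hence the loop ends in time O((k+1)N).

At that point no exposed node is ready. Traverse the exposed nodes in post-order and delete each cut encountered. A deletion exposes no new node and makes no node ready, so by Lemma 4(b) each deletion is a good step. By (5), this pass takes time O((k+1)N). It leaves no exposed cut, and hence no cut at all. We have computed a maximal good sequence in time O((k+1)N). ∎
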